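\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theoremA}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bbP}{\mathbb P}
\newcommand{\bbE}{\mathbb E}
\newcommand{\bbR}{\mathbb R}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cU}{\mathcal U}
\newcommand{\e}{\varepsilon}
\newcommand{\w}{\omega}
\newcommand{\one}{\mathbf 1}
\renewcommand{\div}{\operatorname{div}}

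\title[LDPs for ergodically driven Markov chains]{Level 2.5 large deviations for Markov chains with integrable periodic or ergodically driven rates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let the jump rates of a Markov chain on a countable set be integrable functions of an ergodic flow. With no further hypothesis, we prove a quenched weak large deviation principle, with explicit rate functional, for the extended empirical measure and flow. On a finite state space the principle is a full one. For an irreducible chain on an infinite state space, we show that the full principle with good rate holds if and only if the explicit functional has compact level sets and a zero. For periodic rates the results hold for every phase and in the $\tau$-topology. In particular, all four assumptions of the theorem of Bertini, Chetrite, Faggionato and Gabrielli are removed.

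\medskip
\noindent{\em Keywords}: driven Markov chain, empirical flow, quenched large deviations, subadditive ergodic theorem.

\medskip
\noindent{\em AMS 2020 Subject Classification}: 60F10, 60J27, 60K37, 82C05.
\end{abstract}

\maketitle

\section{Introduction}

Jump processes whose rates follow an external protocol are used to model stochastic pumps, artificial molecular machines and queues. The protocols of interest are often irregular. A gate may be shut during part of the cycle, the forcing may contain incommensurate frequencies or noise, and the number of particles in the system may be unbounded. In all these situations one would like to know the probability of observing, over a long time, atypical occupation times and atypical numbers of transitions.

For periodic protocols this question was answered by Bertini, Chetrite, Faggionato and Gabrielli \cite[Theorem 2]{BCFG}. They attach to each visit and to each jump the phase of the protocol at which it occurs. For the resulting \emph{extended} empirical measure and flow they prove a large deviation principle (LDP) with an explicit rate functional. Their state space is finite and their transition graph is strongly connected. Moreover, each rate is either identically zero, or bounded, bounded away from zero and almost everywhere continuous.

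Here the state space is countable, and the rates at time $t$ are $r(y,z;\theta_t\w)$, where $(\theta_t)$ is any ergodic flow. Our only standing assumption is that the exit rate of each state has finite mean. We prove three results.

\begin{itemize}
\item For almost every $\w$ the extended empirical measure and flow satisfy a weak LDP with an explicit, possibly nonconvex, rate functional. If the state space is finite, the LDP is full. No $\w$ has to be excluded for periodic protocols, nor for continuous quasi-periodic or almost periodic ones (Theorem \ref{t1}).
\item Suppose that the transition graph is strongly connected. A good rate functional necessarily has compact level sets and a zero. We show that these two properties of the explicit functional are also \emph{sufficient} for the full LDP (Theorem \ref{t2}).
\item For periodic protocols the LDP holds in the topology generated by all bounded measurable observables (Theorem \ref{t3}).
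\end{itemize}

For a periodic chain on a finite set, nothing is therefore required beyond the local integrability that serves to define the process. As an application of the second result, we obtain the full LDP for the infinite server queue with arbitrary integrable modulation of arrivals and services.

Let us place these results among earlier work. For time homogeneous chains on a countable set, the weak level 2.5 principle is due to de La Fortelle \cite{dlF}. Bertini, Faggionato and Gabrielli proved the full principle under sufficient conditions of Donsker--Varadhan or hypercontractive type, with the bounded weak* topology on flows in \cite{BFG1} and with the $\ell^1$ topology in \cite{BFG2}. The conditions for the latter were weakened by Jia, Jiang and Wu \cite{JJW}. For constant rates, Theorem \ref{t2} replaces the sufficient conditions for the $\ell^1$ topology by a characterization. It does not contain the results on the bounded weak* topology. For necessary and sufficient conditions at level 2, in the homogeneous case, see \cite{dA,Wu}.

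That reducible chains can have nonconvex rates was observed in \cite{Din}. Weak LDPs for reducible homogeneous chains in discrete time are proved in \cite{Dau,JW}, and our notion of admissibility is adapted from there. Quenched LDPs for discrete time chains with random transitions go back to Sepp\"al\"ainen \cite{Sep} and Kifer \cite{Kif}, under hypotheses modelled on those of the homogeneous theory. For driven chains at level 2.5 we know of no theorem more general than that of \cite{BCFG}.

We use the exponential tilting of \cite{BCFG,BFG1}, the decomposition into connected components of \cite[Proposition 2.8]{BFG1}, and the classical device of applying subadditivity to concave Lipschitz test functions (cf.\ \cite[Section 6.4]{DZ}). Two further observations drive the proofs. First, a continuous time chain can always stand still, at an integrable cost. This replaces ellipticity, and it lets us regularize a measure--flow pair without using a steady state. Second, exponential moments along paths that return to their starting point are controlled by the weak LDP alone. Recurrence converts this control into exponential tightness.

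\medskip
\noindent{\bf Outline of the paper}. Section \ref{s:model} defines the model, Section \ref{s:results} states the theorems and Section \ref{s:ex} treats examples. After the preparations of Section \ref{s:prel}, the two bounds of Theorem \ref{t1} are established in Sections \ref{s:ub} and \ref{s:lb}. Sections \ref{s:t2} and \ref{s:t3} prove Theorems \ref{t2} and \ref{t3}.

\section{Continuous time Markov chains with ergodically driven rates}\label{s:model}

Let $\Omega$ be a compact metric space with a Borel probability measure $m$, and write $m(h)=\int h\,dm$. Let $(\theta_t)_{t\in\bbR}$ be an ergodic group of $m$-preserving maps such that $(t,\w)\mapsto\theta_t\w$ is Borel. Since the flow need not be continuous, compactness is no restriction: any standard Borel space can be embedded in the Hilbert cube, and the flow extended by the identity.

Let $V$ be a finite or countably infinite set. Let $r(y,z;\cdot):\Omega\to[0,\infty)$, $y,z\in V$, be Borel functions with $r(y,y;\cdot)=0$, and put $r(y;\w):=\sum_z r(y,z;\w)$.

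\medskip
\noindent{\bf Assumption}. \emph{Throughout the paper,
\begin{itemize}
\item[(A)] $\bar r(y):=m\bigl(r(y;\cdot)\bigr)<\infty$ for every $y\in V$.
\end{itemize}}
\medskip

Two special cases lead to stronger conclusions.
\begin{itemize}
\item[(P)] \emph{Periodic protocols}: $\Omega=\bbR/T_0\bbZ$, $\theta_t\w=\w+t$ and $m(d\w)=d\w/T_0$.
\item[(U)] \emph{Strictly ergodic protocols}: the flow is continuous, $m$ is its only invariant probability measure and has full support, and all the functions $r(y,z;\cdot)$, $r(y;\cdot)$ are finite and continuous.
\end{itemize}
Case (U) includes constant rates and continuous quasi-periodic rates. It also includes Bohr almost periodic rates on a finite set $V$, with $\Omega$ the hull of the protocol.

Let $E$ be the set of pairs $(y,z)$ with $m(r(y,z;\cdot))>0$. We write $y\preceq z$ if $y=z$ or if there is a directed path from $y$ to $z$ in $(V,E)$. We set $r(y,z;\cdot):=0$ for $(y,z)\notin E$. We also set $r:=0$ on the invariant null set of those $\w$ for which some map $t\mapsto r(y;\theta_t\w)$ is not locally integrable. These changes affect the dynamics only for a null set of $\w$, and for no $\w$ in cases (P) and (U).

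We denote by $\bbP^\w_x$ the law of the minimal chain $(X_t)$ that starts at $x$ and has rates $r(\cdot,\cdot;\theta_t\w)$ at time $t$. It is a strong Markov process (see \cite{Dav}), and $\zeta$ denotes its explosion time. On $\{T<\zeta\}$, the paths on $[0,T]$ that visit $x=x_0,x_1,\dots,x_k$ and jump at times $t_1<\dots<t_k$ have density
\begin{equation}\label{density}
\exp\Big\{-\sum_{i=0}^k\int_{t_i}^{t_{i+1}}r(x_i;\theta_s\w)\,ds\Big\}\prod_{i=1}^k r(x_{i-1},x_i;\theta_{t_i}\w),
\end{equation}
where $t_0=0$ and $t_{k+1}=T$. \emph{All events and expectations concerning the path on $[0,T]$ are understood to be restricted to $\{T<\zeta\}$.} If $V$ is finite, then $\zeta=\infty$ a.s.

\section{Large deviation principles}\label{s:results}

\subsection{Joint LDP for the extended empirical measure and flow}
Let $\cM_*$ be the space of pairs $\gamma=(\mu,Q)$, where $\mu$ is a probability measure on $V\times\Omega$ and $Q$ is a finite nonnegative measure on $E\times\Omega$. It carries the weak topology, generated by bounded continuous functions, and is a Polish space. We write $\bar\mu$ and $\bar Q$ for the marginals on $V$ and $E$, and $Q(1)$ for the mass of $Q$. By Scheff\'e's lemma, $\gamma\mapsto(\bar\mu,\bar Q)$ is continuous into $\ell^1(V)\times\ell^1(E)$. Functions on $E$ are extended by zero to $V\times V$, and $\div q(y):=\sum_z[q(y,z)-q(z,y)]$ for $q\in\ell^1(E)$.

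\begin{definition}
Given $\w$ and $0<T<\zeta$, the extended empirical measure and flow $\Gamma_T=(\mu^{(T)},Q^{(T)})\in\cM_*$ are
\[
\mu^{(T)}:=\frac1T\int_0^T\delta_{(X_t,\theta_t\w)}\,dt,\qquad
Q^{(T)}:=\frac1T\sum_{t\in(0,T]:\,X_{t-}\neq X_t}\delta_{(X_{t-},X_t,\theta_t\w)}.
\]
\end{definition}

\begin{definition}
A pair $(\mu,Q)\in\cM_*$ belongs to $\Lambda$ if
\begin{itemize}
\item[(i)] $\mu(y,d\w)=\mu_\w(y)\,m(d\w)$, with $\sum_y\mu_\w(y)=1$ for a.e.\ $\w$;
\item[(ii)] $Q(y,z,d\w)=Q_\w(y,z)\,m(d\w)$;
\item[(iii)] for each $y\in V$ and $t>0$,
\begin{equation}\label{CE}
\mu_{\theta_t\w}(y)-\mu_\w(y)+\int_0^t\div Q_{\theta_s\w}(y)\,ds=0\qquad\text{for a.e. }\w.
\end{equation}
\end{itemize}
Put $S(\mu):=\{y:\bar\mu(y)>0\}$. We call $\mu$ \emph{admissible from $x$} if $x\preceq y$ for all $y\in S(\mu)$, and any two elements of $S(\mu)$ are comparable for $\preceq$.
\end{definition}

For $p,q\ge0$ let
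\begin{equation}\label{Phi}
\Phi(q,p):=\sup_{v\in\bbR}\{qv-p(e^v-1)\}.
\end{equation}
Thus $\Phi(q,p)=q\log(q/p)-q+p$ for $p,q>0$, while $\Phi(0,p)=p$ and $\Phi(q,0)=\infty$ for $q>0$. Define the convex functional
\begin{equation}\label{I}
I(\mu,Q):=\begin{cases}
\displaystyle\int\sum_{(y,z)\in E}\Phi\bigl(Q_\w(y,z),\mu_\w(y)r(y,z;\w)\bigr)\,m(d\w)&\text{on }\Lambda,\\
+\infty&\text{elsewhere}.
\end{cases}
\end{equation}
Set $I_x(\mu,Q):=I(\mu,Q)$ if $\mu$ is admissible from $x$, and $I_x(\mu,Q):=+\infty$ otherwise. If $(V,E)$ is strongly connected, then $I_x=I$.

\begin{theoremA}\label{t1}
There is a set $\Omega_0\subset\Omega$ of full measure, equal to $\Omega$ in cases {\rm(P)} and {\rm(U)}, such that the following holds for all $\w\in\Omega_0$ and $x\in V$.

{\rm(a)} The functional $I_x$ is lower semicontinuous. For each compact $\cC\subset\cM_*$ and each open $\cO\subset\cM_*$,
\begin{align}
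\varlimsup_{T\to\infty}\frac1T\log\bbP^\w_x(\Gamma_T\in\cC)&\le-\inf_{\cC}I_x,\label{UB}\\
\varliminf_{T\to\infty}\frac1T\log\bbP^\w_x(\Gamma_T\in\cO)&\ge-\inf_{\cO}I_x.\label{LB}
\end{align}

{\rm(b)} If $V$ is finite, then $\Gamma_T$ satisfies the full LDP with good rate functional $I_x$. That is, \eqref{UB} extends to all closed sets and $I_x$ has compact level sets.
\end{theoremA}

\begin{remark}
In case (P) take $\w=0$ and $T=nT_0$. Then $T_0\Gamma_T$ is the pair studied in \cite{BCFG}, equation \eqref{CE} reads $\partial_t\mu_t+\div Q_t=0$, and $T_0I$ is the functional found there for the speed $n$. So Theorem \ref{t1}(b) contains \cite[Theorem 2]{BCFG}. It shows that assumptions (A1), (A3) and (A4) of that paper can be dropped without changing the conclusion, once $E$ is defined as above. If (A2), strong connectivity, is dropped as well, one only has to replace $I$ by $I_x$.
\end{remark}

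\subsection{A criterion for the full LDP}
For a finite set $K\subset V$ let
\[
\Delta_K(\mu,Q):=\sum_{y\notin K}\Big[\bar\mu(y)+\sum_z\bar Q(y,z)\Big].
\]
This is a continuous functional. The quantity $T\Delta_K(\Gamma_T)$ is the time spent outside $K$ plus the number of jumps made from outside $K$.

\begin{theoremA}\label{t2}
If $(V,E)$ is strongly connected, the following are equivalent.
\begin{itemize}
\item[(i)] For a.e.\ $\w$ and every $x$, under $\bbP_x^\w$ the chain does not explode and $\Gamma_T$ satisfies the full LDP with good and convex rate functional $I$.
\item[(ii)] For some $\w\in\Omega_0$ and some $x$, under $\bbP_x^\w$ the chain does not explode and $\Gamma_T$ satisfies the full LDP with some good rate functional.
\item[(iii)] $I$ has a zero and compact level sets.
\item[(iv)] $I$ has a zero, and $\inf_{K\text{ finite}}\sup_{\{I\le\ell\}}\Delta_K=0$ for every $\ell>0$.
\end{itemize}
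In case {\rm(P)}, these conditions imply that {\rm(i)} holds for every $\w$.
\end{theoremA}

\begin{remark}
Whenever the full LDP holds with good rate, the contraction principle gives an LDP for the ordinary empirical measure and flow in the norm topology of $\ell^1(V)\times\ell^1(E)$, and hence also for the empirical current. Here $T$ runs over the reals, and not only over multiples of a period.
\end{remark}

\subsection{Periodic rates and the $\tau$-topology}
The $\tau$-topology on $\cM_*$ is generated by the maps $(\mu,Q)\mapsto\mu(f)+Q(g)$ with $f,g$ bounded and Borel. It is the natural one when the rates are only measurable, since observables such as the entropy flow are built from the rates.

\begin{theoremA}\label{t3}
Consider case {\rm(P)}. Suppose that $V$ is finite, or that $(V,E)$ is strongly connected and the conditions of Theorem \ref{t2} hold. Then, for all $\w$ and $x$, the level sets of $I_x$ are $\tau$-compact, and every Borel set $\cB\subset\cM_*$ satisfies
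\[
-\inf_{\operatorname{int}_\tau\cB}I_x\le\varliminf_{T\to\infty}\frac1T\log\bbP_x^\w(\Gamma_T\in\cB)\le\varlimsup_{T\to\infty}\frac1T\log\bbP_x^\w(\Gamma_T\in\cB)\le-\inf_{\operatorname{cl}_\tau\cB}I_x.
\]
\end{theoremA}

Periodicity matters here. For an irrational flow on a torus, $\mu^{(T)}$ is carried by a single orbit, which is $m$-null, so the $\tau$-lower bound fails.

\section{Examples}\label{s:ex}

\subsection{Three state systems}
Let $V=\bbZ/3\bbZ$ and cut the period into three arcs. During the $i$-th arc allow only the transitions between $i$ and $i+1$, with arbitrary positive integrable rates. The frozen chain is never irreducible, and \cite{BCFG} does not apply. However $(V,E)$ is strongly connected, so the LDP holds with rate $I$.

Suppose instead that $V=\{x,y,z\}$ and $E=\{(x,y),(x,z)\}$. Then $I_x$ vanishes at $(\delta_y\otimes m,0)$ and at $(\delta_z\otimes m,0)$, and is infinite at their midpoint.

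\subsection{The infinite server queue}
Let $V=\{0,1,2,\dots\}$ and
\[
r(k,k+1;\w)=\alpha(\w),\qquad r(k,k-1;\w)=k\beta(\w).
\]
We only assume that $\alpha,\beta\ge0$ are integrable with positive means. In particular the service may stop for arbitrarily long times.

\begin{proposition}
This chain satisfies the conditions of Theorem \ref{t2}.
\end{proposition}

\begin{proof}
We verify (iv). Put
\[
\rho(\w):=\int_0^\infty\alpha(\theta_{-s}\w)\exp\Big\{-\int_0^s\beta(\theta_{-u}\w)\,du\Big\}ds.
\]
By the ergodic theorem $\rho$ is a.e.\ finite, and it solves $\dot\rho=\alpha-\beta\rho$ along a.e.\ orbit. By invariance of $m$,
\[
m(\beta\rho)=\int m(d\w)\,\alpha(\w)\int_0^\infty\beta(\theta_s\w)e^{-\int_0^s\beta(\theta_u\w)du}\,ds=m(\alpha).
\]
Let $\pi_\w$ be the Poisson law of mean $\rho(\w)$. The flow $\pi_\w(y)r(y,z;\w)$ has mass $2m(\alpha)$, and differentiation shows that together with $\pi$ it satisfies \eqref{CE}. This pair is a zero of $I$.

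Now let $I(\mu,Q)\le\ell$. Below, $C$ depends only on $\ell$ and $m(\alpha)$. Taking $v=1$ in \eqref{Phi} gives $\sum_k\bar Q(k,k+1)\le\ell+2m(\alpha)$. Integrating \eqref{CE} gives $\bar Q(k+1,k)=\bar Q(k,k+1)$, so $Q(1)\le C$. Taking $v=-\log2$ then gives $\int\sum_kk\beta(\w)\mu_\w(k)\,dm\le C$.

For $N\ge1$ let $p(\w):=\sum_k\min(k/N,1)\mu_\w(k)\in[0,1]$. By the last bound and by \eqref{CE},
\[
m(\beta p)\le C/N,\qquad m(|p\circ\theta_s-p|)\le Cs/N.
\]
With $B_t:=\int_0^t\min(\beta,1)\circ\theta_s\,ds$, it follows that $m(pB_t)\le C(t+t^2)/N$. Hence
\[
m(p)\le m(B_t<1)+C(t+t^2)/N.
\]
Since $B_t\to\infty$ a.e., $m(p)\to0$ as $N\to\infty$, uniformly on $\{I\le\ell\}$. The same then holds for $m(\alpha p)$. Finally, for $K=\{0,\dots,N\}$ and any $\lambda>0$, the choice $v=\lambda$ yields
\[
\Delta_K(\mu,Q)\le m(p)+2\sum_{k\ge N}\bar Q(k,k+1)\le m(p)+\frac2\lambda\bigl[\ell+e^\lambda m(\alpha p)\bigr].
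\]
Let $N\to\infty$ and then $\lambda\to\infty$.
\end{proof}

\section{Preliminary results}\label{s:prel}

\subsection{Radon--Nikodym derivative}
Let $\tilde r$ be rates that satisfy (A) and vanish wherever $r$ does, and let $\tilde\bbP^\w_x$ be the corresponding law. By \eqref{density}, its density with respect to $\bbP^\w_x$ on the paths with finitely many jumps in $[0,T]$ is $e^{H_T}$, where
\begin{equation}\label{RN}
H_T=T\bigl[Q^{(T)}(\log(\tilde r/r))-\mu^{(T)}(\tilde r-r)\bigr].
\end{equation}
Here and below, rates integrated against a measure on $V\times\Omega$ are exit rates. For a bounded Borel function $F$ on $E\times\Omega$ put $r^F(y,z;\w):=r(y,z;\w)e^{F(y,z,\w)}$ and
\[
J_F(\mu,Q):=Q(F)-\mu(r^F-r).
\]
Taking $\tilde r=r^F$ we get
\begin{equation}\label{mart}
\bbE_x^\w\bigl[e^{TJ_F(\Gamma_T)}\bigr]\le1.
\end{equation}
If $I(\mu,Q)<\infty$, then \eqref{Phi} with $v=-\log2$ and with $v=F$ gives
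\begin{equation}\label{entropy}
\mu(r)\le2I(\mu,Q)+2Q(1)<\infty,\qquad J_F(\mu,Q)\le I(\mu,Q).
\end{equation}

\subsection{Generic points}
Let $h$ be an integrable Borel function on $\Omega$. We call $\w$ \emph{generic for $h$} if $t\mapsto h(\theta_t\w)$ is locally integrable and $T^{-1}\int_0^Th(\theta_t\w)dt\to m(h)$. In that case
\begin{equation}\label{window}
\frac1T\int_{s_T}^{t_T}h(\theta_t\w)\,dt\to(c-b)\,m(h)\quad\text{if }\ 0\le s_T\le t_T,\ \ \frac{s_T}T\to b,\ \ \frac{t_T}T\to c.
\end{equation}
Almost every $\w$ is generic for $h$. Every $\w$ is generic in case (P), and also in case (U) if $h$ is continuous. Let $\Omega_1$ be the set of points that are generic for all the functions $r(y,z;\cdot)$ and $r(y;\cdot)$.

\begin{lemma}\label{l:connect}
If $y\preceq z$, there is a constant $C=C(y,z)$ with the following property. For $\w\in\Omega_1$ and $s_T,t_T$ as in \eqref{window} with $b<c$,
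\[
\varliminf_{T\to\infty}\frac1T\log\bbP_y^{\theta_{s_T}\w}\bigl(X_{t_T-s_T}=z\text{, after at most $C$ jumps}\bigr)\ge-C(c-b).
\]
\end{lemma}

\begin{proof}
Fix a directed path $y=y_0,\dots,y_k=z$. If $k\geq1$, cut $[s_T,t_T]$ into consecutive intervals $D_1,\dots,D_k$ of equal length. By \eqref{density}, the probability of following the path with the $i$-th jump in $D_i$ is at least
\[
\exp\Big\{-\sum_{i=0}^k\int_{s_T}^{t_T}r(y_i;\theta_t\w)\,dt\Big\}\prod_{i=1}^k\int_{D_i}r(y_{i-1},y_i;\theta_t\w)\,dt .
\]
By \eqref{window}, each factor of the product tends to infinity. Take $C=k+\sum_i\bar r(y_i)$.
\end{proof}

We shall use Kingman's theorem \cite[Section 1.5]{Kre} in the following form. Let $f_n$ be integrable, with $f_{n+k}\ge f_n+f_k\circ\theta_n$ and $\sup_nm(f_n)/n<\infty$. Then
\begin{equation}\label{kingman}
\frac{f_n}n\longrightarrow\sup_k\frac{m(f_k\,|\,\cJ)}k\qquad\text{a.e. and in }L^1(m),
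\end{equation}
where $\cJ$ is the $\sigma$-algebra of $\theta_1$-invariant sets.

\subsection{Pairs with finite rate}
Let $I(\mu,Q)<\infty$ and $S=S(\mu)$. Integrating \eqref{CE} shows that $\div\bar Q=0$. If $\bar Q(y,z)>0$, then $y\in S$ because $I$ is finite. Some flow then leaves $z$, so $z\in S$ as well. We call $(\mu,Q)$ \emph{connected} if the edges with $\bar Q(y,z)>0$, taken without orientation, make $S$ a connected graph.

\begin{lemma}\label{l:decomp}
Every $\gamma=(\mu,Q)$ with $I(\gamma)<\infty$ is a finite or countable convex combination $\sum_i\alpha_i\gamma_i$, $\alpha_i>0$, of connected pairs $\gamma_i=(\mu_i,Q_i)\in\Lambda$. The sets $S(\mu_i)$ partition $S(\mu)$, and $I(\gamma)=\sum_i\alpha_iI(\gamma_i)$.
\end{lemma}

\begin{proof}
Let $S_i$ be the components of the above graph. No flow enters or leaves $S_i$. Summing \eqref{CE} over $S_i$ shows that $\mu_\w(S_i)$ is invariant, hence a.e.\ equal to a constant $\alpha_i>0$. Let $\gamma_i$ be the restriction of $\gamma$ to the states in $S_i$, divided by $\alpha_i$. Then $\gamma_i\in\Lambda$, and the formula for $I$ follows because $\Phi$ is homogeneous of degree one.
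\end{proof}

\begin{lemma}\label{l:lln}
Let $(\mu,Q)$ be connected, with $I(\mu,Q)<\infty$. Suppose that $Q_\w(y,z)=\mu_\w(y)\tilde r(y,z;\w)$ a.e., for rates $\tilde r$ satisfying {\rm(A)}. Let $y\in S(\mu)$, $f\in L^1(\mu)$ and $g\in L^1(Q)$. Then for a.e.\ $\w$ we have $\mu_\w(y)>0$ and, $\tilde\bbP_y^\w$-a.s.,
\[
\zeta=\infty,\qquad\mu^{(T)}(f)\to\mu(f),\qquad Q^{(T)}(g)\to Q(g).
\]
\end{lemma}

\begin{proof}
We first choose a good version of $\mu_\w$. By \eqref{CE} and Fubini's theorem, for all $\w$ in an invariant set of full measure the map $t\mapsto\mu_{\theta_t\w}$ agrees a.e.\ with a locally absolutely continuous curve of probability vectors in $\ell^1(V)$, whose derivative is $-\div Q_{\theta_t\w}$. Redefine $\mu_\w$ as the value of this curve at $t=0$. This changes $\mu_\w$ on a null set only, and now $\mu_t:=\mu_{\theta_t\w}$ is the curve itself.

Write $\tilde r_t$ for the rates at $\theta_t\w$. For a.e.\ $\w$, variation of constants gives, for all $z\in V$ and $t\geq0$,
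\begin{equation}\label{duhamel}
\mu_t(z)=\mu_0(z)e^{-\int_0^t\tilde r_u(z)du}+\int_0^t\sum_{z'}\mu_s(z')\tilde r_s(z',z)e^{-\int_s^t\tilde r_u(z)du}\,ds.
\end{equation}
So the set $\{\w:\mu_\w(y)>0\}$ is forward invariant up to null sets. It has positive measure, hence full measure.

Start the chain with rates $\tilde r_t$ from the law $\mu_0$, and let $p_t(z)$ be the probability that $t<\zeta$ and $X_t=z$. Iterating \eqref{duhamel} and comparing with \eqref{density} gives $p_t\le\mu_t$. The expected number of jumps before $T\wedge\zeta$ is therefore
\[
\int_0^T\sum_zp_t(z)\tilde r_t(z)\,dt\le\int_0^T\sum_{z,z'}Q_{\theta_t\w}(z,z')\,dt<\infty.
\]
Hence $\zeta=\infty$ a.s.\ and $p_t=\mu_t$. It follows that the measure
\[
\mathbf P(d\w,dX):=m(d\w)\sum_z\mu_\w(z)\tilde\bbP_z^\w(dX)
\]
is invariant under the shifts $(\w,X)\mapsto(\theta_t\w,X_{t+\cdot})$.

We claim that $\mathbf P$ is ergodic. Let $A$ be an invariant event and $h(z,\w):=\tilde\bbP_z^\w(A)$. By the Markov property and martingale convergence, $h(X_t,\theta_t\w)\to\one_A$ in $L^1(\mathbf P)$. By stationarity the $L^1$ distance does not depend on $t$, so $h(X_t,\theta_t\w)=\one_A$ a.s.\ for each $t$. For $z\in S(\mu)$ and a.e.\ $\w$, the chain stays at $z$ throughout $[0,t]$ with positive probability. Thus $h(z,\theta_t\w)=h(z,\w)$ a.e., and $h(z,\cdot)$ is a.e.\ equal to a constant $h(z)$. If $\bar Q(z,z')>0$, a jump from $z$ to $z'$ occurs with positive probability, so $h(z)=h(z')$. By connectedness $h$ is constant on $S(\mu)$, which proves the claim.

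The additive functionals $T\mu^{(T)}(f)$ and $TQ^{(T)}(g)$ have means $T\mu(f)$ and $TQ(g)$ under $\mathbf P$, and likewise for $|f|$ and $|g|$. Birkhoff's theorem gives the stated limits $\mathbf P$-a.s. Since $\mu_\w(y)>0$ a.e., the lemma follows.
\end{proof}

\section{Proof of Theorem \ref{t1}: upper bound}\label{s:ub}

Let $\cG$ be a countable dense subset of $C(\Omega)$ containing the constants $0$ and $1$. Let $\cH$ be the smallest vector space over the rationals that is closed under $h\mapsto|h|$ and contains
\[
g,\qquad g\circ\theta_{-t},\qquad\int_0^tg\circ\theta_{-s}\,ds\qquad(g\in\cG,\ t>0\text{ rational}).
\]
Let $\cU$ consist of $\cH$ and of the functions $r(y,z;\cdot)(e^h-1)$ with $h\in\cH$ and $(y,z)\in E$. Let $\cF$ be the set of functions $F$ on $E\times\Omega$ such that $F(y,z,\cdot)$ belongs to $\cH$ for all edges and vanishes for all but finitely many. All these families are countable.

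Let $\Omega_2$ be the set of points that are generic for $g$ and $|u-g|$, for all $g\in\cG$ and $u\in\cU$. It has full measure. It equals $\Omega$ in case (P), and also in case (U), where all these functions are continuous.

We say that $(x,\w)$ is \emph{tight} if for all $\e,\ell>0$ there is a finite $K\subset V$ with
\begin{equation}\label{tight}
\varlimsup_{T\to\infty}\frac1T\log\bbP_x^\w\bigl(\Delta_K(\Gamma_T)>\e\bigr)\le-\ell.
\end{equation}
If $V$ is finite, this always holds with $K=V$.

\begin{proposition}\label{p:ub}
Let $\w\in\Omega_2$, $x\in V$ and $\ell>0$. Let $\cB_k\subset\cM_*$, $k\geq1$, be Borel sets with
\[
\varlimsup_{T\to\infty}\frac1T\log\bbP_x^\w(\Gamma_T\in\cB_k)>-\ell\qquad\text{for every }k.
\]
Then there are $\gamma_k\in\cB_k$ such that $I_x(\gamma)\le\ell$ for every cluster point $\gamma$ of $(\gamma_k)$. If $(x,\w)$ is tight, this sequence can be chosen relatively compact.
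\end{proposition}

\begin{proof}
Enumerate $\cF=\{F_1,F_2,\dots\}$. By \eqref{mart}, the event $J_{F_j}(\Gamma_T)>\ell$ has probability at most $e^{-\ell T}$. So for each $k$ there are a time $T_k\ge k$ and a path, starting at $x$ and jumping along $E$, whose empirical pair $\gamma_k=(\mu_k,Q_k)$ at time $T_k$ satisfies
\begin{equation}\label{select}
\gamma_k\in\cB_k,\qquad J_{F_j}(\gamma_k)\le\ell\quad\text{for }j\le k.
\end{equation}

If $(x,\w)$ is tight, let $K_j$ be given by \eqref{tight} with $\e=1/j$. We may then require in addition that $\Delta_{K_j}(\gamma_k)\le1/j$ for $j\le k$. The number of exits of a path from $K_j$ exceeds the number of its entrances by at most one. Hence, for $k\geq j$, $\bar\mu_k$ gives mass at most $1/j$ to the complement of $K_j$, and $\bar Q_k$ gives mass at most $2/j+1/T_k$ to the complement of $K_j\times K_j$. Moreover each $\bar Q_k(y,z)$ is bounded in $k$, by \eqref{select} for the indicator of that edge. By Prokhorov's theorem $(\gamma_k)$ is relatively compact.

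Now suppose that $\gamma_k\to\gamma=(\mu,Q)$ along a subsequence, to which we restrict. We write $\mu(y,h)$ and $Q(y,z,h)$ for the integrals of $h$ against $\mu(y,\cdot)$ and $Q(y,z,\cdot)$.

\smallskip
\emph{Step 1: the measure.} Since $\w$ is generic for $\cG$, the marginal of $\mu$ on $\Omega$ is $m$. This is property (i) of $\Lambda$. For $u\in\cU$ and $g\in\cG$,
\[
\mu_k(y,|u-g|)\le\frac1{T_k}\int_0^{T_k}|u-g|(\theta_t\w)\,dt\to m(|u-g|),
\]
and also $\mu(y,|u-g|)\le m(|u-g|)$. As $\cG$ is dense in $L^1(m)$, we obtain
\begin{equation}\label{convmu}
\mu_k(y,u)\to\mu(y,u)\qquad(u\in\cU).
\end{equation}

\emph{Step 2: the entropy bound.} By \eqref{select} and \eqref{convmu}, $J_F(\gamma)\le\ell$ for all $F\in\cF$ whose components lie in $\cG$. Any bounded Borel function on $\Omega$ is the limit in $L^1(m+Q(y,z,\cdot))$ of a uniformly bounded sequence in $\cG$. So $J_F(\gamma)\le\ell$ for all bounded Borel $F$ supported on finitely many edges.

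Taking for $F$ large multiples of the indicator of $\{(y,z)\}\times N$, with $m(N)=0$, we get property (ii) of $\Lambda$. Next, on the first $n$ edges let $F$ be $\log[Q_\w(y,z)/(\mu_\w(y)r(y,z;\w))]$ truncated to $[-n,n]$, with $0/0:=1$, and let $F=0$ on the other edges. The expression in braces in \eqref{Phi} is concave in $v$ and vanishes at $v=0$. Hence the integrand of $J_F(\gamma)$ is nonnegative and increases with $n$ to the integrand in \eqref{I}. The integral in \eqref{I} is therefore at most $\ell$.

\smallskip
\emph{Step 3: the continuity equation.} Let $h\in\cH$, $g\in\cG$, and let $\lambda$ be a positive integer. Apply \eqref{select} to the function equal to $\lambda|h-g|$ on the edge $(y,z)$ and to zero elsewhere. This gives
\[
\varlimsup_kQ_k(y,z,|h-g|)\le\frac1\lambda\Big[\ell+m\bigl(r(y,z;\cdot)(e^{\lambda|h-g|}-1)\bigr)\Big].
\]
Let $g\to h$ as in Step 2, and then $\lambda\to\infty$. We get $Q_k(y,z,h)\to Q(y,z,h)$. Since $\bar Q_k\to\bar Q$ in $\ell^1(E)$, also $\div Q_k(y,h)\to\div Q(y,h)$.

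Take $h=\int_0^tg\circ\theta_{-s}\,ds$, with $g\in\cG$ and $t>0$ rational. The function $s\mapsto h(\theta_s\w)$ is Lipschitz, with derivative $(g-g\circ\theta_{-t})(\theta_s\w)$. Splitting the increment of $s\mapsto\one(X_s=y)h(\theta_s\w)$ into its continuous part and its jumps, we find
\[
\bigl|\mu_k(y,g-g\circ\theta_{-t})-\div Q_k(y,h)\bigr|\le2\|h\|_\infty/T_k .
\]
In the limit, $\mu(y,g-g\circ\theta_{-t})=\div Q(y,h)$. By invariance of $m$, this says that the left-hand side of \eqref{CE} integrates to zero against every $g\in\cG$. So \eqref{CE} holds for rational $t$. It extends to all $t$ because a measurable measure-preserving flow acts continuously on $L^1(m)$. Thus $\gamma\in\Lambda$ and $I(\gamma)\le\ell$.

\smallskip
\emph{Step 4: admissibility.} If $y,z\in S(\mu)$, then for large $k$ the $k$-th path visits both $y$ and $z$. Hence $x\preceq y$, and $y$ and $z$ are comparable. So $I_x(\gamma)=I(\gamma)\le\ell$.
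\end{proof}

Take $\cB_k=\cC$ for all $k$. If $\cC$ is compact, or if $\cC$ is closed and $(x,\w)$ is tight, the sequence $(\gamma_k)$ has a cluster point in $\cC$. Hence $\inf_\cC I_x\le\ell$ whenever the left-hand side of \eqref{UB} exceeds $-\ell$. This proves \eqref{UB} in both situations.

\section{Proof of Theorem \ref{t1}: lower bound, lower semicontinuity and goodness}\label{s:lb}

The topology of $\cM_*$ is generated by the countably many functionals $Q(1)$, $\mu(y,g)$ and $Q(y,z,g)$, $g\in\cG$. Enumerate them, and let $Y:\cM_*\to\bbR^d$ be the vector of the first $d$. We use the maximum norm on $\bbR^d$, and fix $B$ such that $|Y(\mu,Q)|\le B(1+Q(1))$. To prove \eqref{LB} it suffices to show that
\begin{equation}\label{goal}
\varliminf_{T\to\infty}\frac1T\log\bbP_x^\w\bigl(|Y(\Gamma_T)-Y(\gamma)|<\e\bigr)\ge-I_x(\gamma)
\end{equation}
for all $d$, $\gamma$ and $\e>0$.

\subsection{A supermultiplicative quantity}
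For $y\in V$, $a\in\bbR^d$ and a positive integer $L$, define
\[
W_T(\w)=W^{y,a,L}_T(\w):=\bbE_y^\w\bigl[e^{-LT|Y(\Gamma_T)-a|};\,X_T=y\bigr],\qquad W_0:=1.
\]
The functional $T(Y(\Gamma_T)-a)$ is additive in time. The triangle inequality and the Markov property give the first of the bounds
\begin{equation}\label{super}
W_{T+T'}(\w)\ge W_T(\w)W_{T'}(\theta_T\w),\qquad-\int_0^T\kappa(\theta_t\w)\,dt\le\log W_T(\w)\le0,
\end{equation}
where $\kappa:=r(y;\cdot)+L(B+|a|)$. The lower bound on $\log W_T$ comes from the path that stays at $y$. Hence the limit
\[
w(y,a,L):=\lim_n\frac{m(\log W_n)}n
\]
exists. Both $T^{-1}\log W_T$ and $w$ are $L$-Lipschitz in $a$.

\begin{lemma}\label{l:window}
There is a set $\Omega_3\subset\Omega_1$ of full measure, equal to $\Omega$ in cases {\rm(P)} and {\rm(U)}, such that for all $\w\in\Omega_3$, all $d,y,a,L$ and all $0\le b<c$,
\[
\varliminf_{T\to\infty}\frac1T\log W_{(c-b)T}(\theta_{bT}\w)\ge(c-b)\,w(y,a,L).
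\]
\end{lemma}

\begin{proof}
It is enough to treat rational $a$. Fix $n$, and put $s=bT$, $t=cT$ and $N=\lfloor(t-s)/n\rfloor-1$. For $u\in[0,n)$ cut $[s,t]$ into the interval $[s,s+u]$, then $N$ intervals of length $n$, and a last one of length at most $2n$. Apply \eqref{super} and average over $u$. For large $T$ this gives
\[
\log W_{t-s}(\theta_s\w)\ge\frac1n\int_s^{s+Nn}\log W_n(\theta_v\w)\,dv-\Big(\int_s^{s+n}+\int_{t-2n}^t\Big)\kappa(\theta_v\w)\,dv.
\]
For $\w\in\Omega_1$ the last term is $o(T)$. If $\w$ is generic for $\log W_n$, the first term divided by $T$ tends to $(c-b)m(\log W_n)/n$. Only countably many functions $\log W_n$ are involved, so letting $n\to\infty$ settles the general case and case (P).

In case (U), \eqref{density} expresses $W_n$ as a countable sum of integrals of nonnegative functions that are continuous in $\w$. By Fatou's lemma and \eqref{super}, $\log W_n$ is lower semicontinuous and bounded. It is thus an increasing limit of continuous functions. Applying \eqref{window} to these, we see that for every $\w$ the lower limit of the first term divided by $T$ is at least $(c-b)m(\log W_n)/n$.
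\end{proof}

\begin{lemma}\label{l:tilt}
Let $\gamma=(\mu,Q)$ be connected, with $I(\gamma)<\infty$, and let $y\in S(\mu)$. Then $w(y,Y(\gamma),L)\ge-I(\gamma)$ for every $L$.
\end{lemma}

\begin{proof}
Choose a probability $\nu$ with support $S=S(\mu)$ and $\sum_z\nu(z)\bar r(z)<\infty$. The pair $\gamma^*:=(\nu\otimes m,0)$ lies in $\Lambda$, and $I(\gamma^*)=\sum_z\nu(z)\bar r(z)$. For $\delta\in(0,1)$ the pair $(1-\delta)\gamma+\delta\gamma^*$ is connected, and its rate is at most $(1-\delta)I(\gamma)+\delta I(\gamma^*)$. Since $w$ is continuous in $a$, it suffices to prove the lemma for such pairs. We may therefore assume that, for each $z\in S$, $\mu_\w(z)$ is bounded below by a positive constant.

Set $\tilde r(z,z';\w):=Q_\w(z,z')/\mu_\w(z)$ if $z\in S$ and $r(z,z';\w)>0$, and $\tilde r(z,z';\w):=0$ otherwise. These rates satisfy (A), and $Q_\w(z,z')=\mu_\w(z)\tilde r(z,z';\w)$ a.e.\ because $I(\gamma)<\infty$. By \eqref{entropy} and the bound $|q\log(q/p)|\le\Phi(q,p)+q+p$, we have $\tilde r-r\in L^1(\mu)$ and $\log(\tilde r/r)\in L^1(Q)$. Lemma \ref{l:lln} shows that for a.e.\ $\w$, $\tilde\bbP_y^\w$-a.s.,
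\[
Y(\Gamma_T)\to Y(\gamma),\qquad\frac{H_T}T\to I(\gamma),\qquad\frac1T\int_0^T\one(X_t=y)\,dt\to\bar\mu(y).
\]
The last limit implies that $\varlimsup_T\tilde\bbP_y^\w(X_T=y)\ge\bar\mu(y)$. So, given $\eta>0$, there are arbitrarily large $T$ for which the event
\[
\bigl\{X_T=y,\ |Y(\Gamma_T)-Y(\gamma)|\le\eta,\ H_T\le T(I(\gamma)+\eta)\bigr\}
\]
has $\tilde\bbP_y^\w$-probability at least $\bar\mu(y)/2$. For these $T$, and with $a=Y(\gamma)$, \eqref{RN} gives
\[
W_T(\w)\ge\tfrac12\bar\mu(y)\,e^{-T(I(\gamma)+\eta+L\eta)}.
\]
By \eqref{super}, $\log W_{\lceil T\rceil}\ge\log W_T-o(T)$ on $\Omega_1$. Hence $\varlimsup_nn^{-1}\log W_n\ge-I(\gamma)$ a.e. By \eqref{kingman}, $n^{-1}\log W_n$ converges a.e., and its limit has mean $w(y,Y(\gamma),L)$.
\end{proof}

\subsection{Proof of the lower bound}
Set $\Omega_0:=\Omega_2\cap\Omega_3$. Let $\w\in\Omega_0$ and $I_x(\gamma)<\infty$, and write $\gamma=\sum_i\alpha_i\gamma_i$ as in Lemma \ref{l:decomp}. The normalized partial sums are admissible from $x$ and converge to $\gamma$ in total variation, and their rates converge to $I(\gamma)$. In proving \eqref{goal} we may thus assume that the sum has finitely many terms, say $N$.

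Pick $y_i\in S(\mu_i)$. By admissibility we can order the terms so that $y_0:=x\preceq y_1\preceq\dots\preceq y_N$. Let $C:=\max_iC(y_{i-1},y_i)$ and $a_i:=Y(\gamma_i)$. For $\delta\in(0,1)$ put
\[
b_0:=0,\qquad b_i:=\alpha_1+\dots+\alpha_i,\qquad c_i:=b_{i-1}+\delta\alpha_i.
\]
Consider the paths that, for each $i$, go from $y_{i-1}$ to $y_i$ during $[b_{i-1}T,c_iT]$ with at most $C$ jumps, and are at $y_i$ again at time $b_iT$.

Since $Y(\gamma)=\sum_i\alpha_ia_i$, we can split $T(Y(\Gamma_T)-Y(\gamma))$ over the $2N$ time intervals, centering at $a_i$ on $[b_{i-1}T,b_iT]$. For the paths considered, the intervals $[b_{i-1}T,c_iT]$ contribute in norm at most $\delta TB'+NCB$, where $B':=B+\max_i|a_i|$. By the Markov property, each interval $[c_iT,b_iT]$ gives rise to a factor $W^{y_i,a_i,L}_{(b_i-c_i)T}(\theta_{c_iT}\w)$. Lemmas \ref{l:connect}, \ref{l:window} and \ref{l:tilt} therefore give
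\[
\varliminf_{T\to\infty}\frac1T\log\bbE_x^\w\bigl[e^{-LT|Y(\Gamma_T)-Y(\gamma)|}\bigr]\ge-\delta(C+LB')-(1-\delta)\sum_i\alpha_iI(\gamma_i).
\]
As $\delta\downarrow0$ the right-hand side tends to $-I(\gamma)$. The expectation is at most
\[
\bbP_x^\w\bigl(|Y(\Gamma_T)-Y(\gamma)|<\e\bigr)+e^{-L\e T}.
\]
Choosing $L$ with $L\e>I(\gamma)$, we obtain \eqref{goal}.

\subsection{Properties of $I_x$}
Fix a metric on $\cM_*$, and let $\cB(\gamma,\delta)$ denote its open balls. Let $\w\in\Omega_0$. Proposition \ref{p:ub} with $\cB_k=\cB(\gamma,1/k)$, together with \eqref{LB}, gives
\begin{equation}\label{local}
I_x(\gamma)=-\lim_{\delta\downarrow0}\varlimsup_{T\to\infty}\frac1T\log\bbP_x^\w\bigl(\Gamma_T\in\cB(\gamma,\delta)\bigr).
\end{equation}
The right-hand side is lower semicontinuous in $\gamma$. This completes the proof of Theorem \ref{t1}(a). Part (b) is a special case of the next statement.

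\begin{corollary}\label{c:full}
If $\w\in\Omega_0$ and $(x,\w)$ is tight, then the full LDP holds under $\bbP_x^\w$ with good rate functional $I_x$.
\end{corollary}

\begin{proof}
Only goodness remains to be shown. Let $I_x(\gamma'_k)<\ell$ for all $k$. By \eqref{LB}, Proposition \ref{p:ub} applies to the balls $\cB(\gamma_k',1/k)$. It yields a relatively compact sequence whose $k$-th term is within $1/k$ of $\gamma'_k$. So $(\gamma'_k)$ has a convergent subsequence. Since the level sets are closed, they are compact.
\end{proof}

\section{Proof of Theorem \ref{t2}}\label{s:t2}

Clearly (i) implies (ii). The rate functional of a full LDP is given by the right-hand side of \eqref{local}, so under (ii) it equals $I$. The upper bound for $\cC=\cM_*$ then gives $\inf I=0$, and the infimum is attained by goodness. Thus (ii) implies (iii). By Prokhorov's theorem, (iii) implies (iv).

From now on we assume (iv) and fix $x\in V$. By Corollary \ref{c:full}, we must show that for a.e.\ $\w$ the chain does not explode and $(x,\w)$ is tight.

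\subsection{Recurrence}
By Lemma \ref{l:decomp}, $I$ has a connected zero $(\pi,Q)$. It satisfies $Q_\w(y,z)=\pi_\w(y)r(y,z;\w)$ a.e., so Lemma \ref{l:lln} applies with $\tilde r=r$. If $y\in S(\pi)$, then $\pi_\w(y)>0$ a.e. Hence $\bar Q(y,z)>0$ and $z\in S(\pi)$ for every $(y,z)\in E$. By strong connectivity, $S(\pi)=V$. Lemma \ref{l:lln} now shows that, for a.e.\ $\w$,
\begin{equation}\label{rec}
\bbP_x^\w\bigl(\zeta=\infty\text{ and $X_t=x$ for arbitrarily large $t$}\bigr)=1.
\end{equation}

\subsection{Exponential moments along loops}

\begin{lemma}\label{l:linear}
For every $\lambda>0$ there is a finite set $K\ni x$ such that $\lambda\Delta_K\le1+I$ on $\cM_*$.
\end{lemma}

\begin{proof}
By (iv), choose $K\ni x$ with $\Delta_K\le1/\lambda$ on $\{I\le1+\bar r(x)\}$. Given $\gamma$ with $I(\gamma)<\infty$, put $s:=1/(1+I(\gamma))$ and $\gamma':=s\gamma+(1-s)(\delta_x\otimes m,0)$. By convexity, $I(\gamma')\le1+\bar r(x)$. Hence $s\Delta_K(\gamma)=\Delta_K(\gamma')\le1/\lambda$.
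\end{proof}

For such $\lambda$ and $K$, let $A_T:=T\Delta_K(\Gamma_T)$. This is a nondecreasing additive functional. Put
\[
Z_n(\w):=\bbE_x^\w\bigl[e^{\lambda A_n};\,X_n=x\bigr].
\]

\begin{lemma}\label{l:loops}
For a.e.\ $\w$ we have $\varlimsup_nn^{-1}\log Z_n(\w)\le1$.
\end{lemma}

\begin{proof}
For a finite set $D\ni x$, define $Z_n^D$ like $Z_n$, but restricted to the paths that stay in $D$ up to time $n$. Both sequences are supermultiplicative, and both are bounded below by $\exp\{-\int_0^nr(x;\theta_t\w)dt\}$.

Let $N_n$ be the number of jumps up to time $n$, so that $A_n\le n+N_n$. By \eqref{mart} with $F=(\lambda+1)\one_{D\times D}$,
\begin{equation}\label{jumps}
\bbE_x^\w\bigl[e^{(\lambda+1)N_n};\,X\text{ stays in }D\bigr]\le\exp\Big\{e^{\lambda+1}\sum_{y\in D}\int_0^nr(y;\theta_t\w)\,dt\Big\}.
\end{equation}
In particular, \eqref{kingman} applies to $\log Z_n^D$.

Let $\w\in\Omega_0$. By \eqref{jumps}, if $M$ is large enough, the contribution of $\{N_n>Mn\}$ to $Z_n^D$ tends to zero. For the remaining paths, $\Gamma_n$ lies in the compact set $\cK$ of pairs that are carried by the states in $D$ and satisfy $Q(1)\le M$. Cover $\cK$ by finitely many compact sets $\cK\cap\{j\eta\le\Delta_K\le(j+1)\eta\}$, apply \eqref{UB} to each of them, and let $\eta\downarrow0$. We obtain
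\[
\varlimsup_n\frac1n\log\bbE_x^\w\bigl[e^{\lambda A_n};\,\Gamma_n\in\cK\bigr]\le\sup_{\cK}(\lambda\Delta_K-I)\le1.
\]
Thus $\lim_nn^{-1}\log Z_n^D\le1$ a.e. By \eqref{kingman}, this implies a bound at each fixed time:
\[
m(\log Z_k^D\,|\,\cJ)\le k\qquad\text{a.e., for every }k.
\]
Now let $D\uparrow V$. By monotone convergence, $m(\log Z_k\,|\,\cJ)\le k$ a.e. Hence $\log Z_k$ is integrable, and \eqref{kingman} applied to $\log Z_n$ proves the lemma.
\end{proof}

\subsection{Conclusion}
Fix an integer $\lambda\ge6$, and let $K$ be given by Lemma \ref{l:linear}. Let $\w\in\Omega_0$ satisfy \eqref{rec} and the conclusion of Lemma \ref{l:loops}. Choose $\delta\in(0,1)$ with $\delta\max_{z\in K}C(z,x)<1$, and put $n':=\lceil(1+\delta)n\rceil\le2n$. For all large $n$, the following two facts hold.
\begin{itemize}
\item $Z_{n'}(\w)\le e^{4n}$, by Lemma \ref{l:loops}.
\item If the chain is at a point $z\in K$ at some time in $(n-1,n]$, then it is at $x$ at time $n'$ with probability at least $e^{-n}$. Indeed, it stays at $z$ until time $n$ with probability at least $\exp\{-\int_{n-1}^nr(z;\theta_t\w)dt\}=e^{-o(n)}$, and Lemma \ref{l:connect} applies on $[n,n']$.
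\end{itemize}

Let $T$ be large and $\sigma:=\inf\{t\ge T:X_t\in K\}$. This stopping time is a.s.\ finite by \eqref{rec}. The strong Markov property at $\sigma$ gives, for every integer $n\ge T$,
\[
\bbE_x^\w\bigl[e^{\lambda A_\sigma};\,\lceil\sigma\rceil=n\bigr]\le e^nZ_{n'}(\w)\le e^{5n}.
\]
The chain is outside $K$ during $[T,\sigma)$, so $A_T\le A_\sigma-(\sigma-T)$. Therefore
\[
\bbE_x^\w\bigl[e^{\lambda A_T}\bigr]\le\sum_{n\ge T}e^{5n-\lambda(n-1-T)}\le2e^{\lambda+5T}.
\]
By Chebyshev's inequality, the left-hand side of \eqref{tight} is at most $5-\lambda\e$. For a.e.\ $\w$ this applies to every integer $\lambda\ge6$, so $(x,\w)$ is tight. This proves (i).

Finally, in case (P) any $\w$ can be written as $\theta_s\w'$, where $s\ge0$ and $\w'$ belongs to the set of full measure just obtained. Under $\bbP_x^{\w'}$ the chain stays at $x$ during $[0,s]$ with positive probability, and then evolves according to $\bbP_x^\w$. So non-explosion and tightness pass from $\w'$ to $\w$. \qed

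\section{Proof of Theorem \ref{t3}}\label{s:t3}

Call $Y:\cM_*\to\bbR^d$ a \emph{test vector} if its components have the form $\mu(f)+Q(g)$ with $f,g$ bounded and Borel. In case (P) every point is generic for every integrable function, and the proof of \eqref{goal} makes no use of the continuity of $Y$. So \eqref{goal} holds for all test vectors, which is the lower bound.

Under our hypotheses $(x,\w)$ is tight. For $\ell>0$ the set $\cK_\ell:=\{I_x\le\ell\}$ is weakly compact and nonempty.

\begin{lemma}\label{l:approx}
Given a test vector $Y$ and $\eta,\ell>0$, there is a weakly continuous test vector $Y'$ such that $|Y-Y'|\le\eta$ on $\cK_\ell$ and
\[
\varlimsup_{T\to\infty}\frac1T\log\bbP_x^\w\bigl(|Y(\Gamma_T)-Y'(\Gamma_T)|>\eta\bigr)\le-\ell.
\]
\end{lemma}

\begin{proof}
It suffices to treat $Y=\mu(f)+Q(g)$ with $|f|,|g|\le1$, and to obtain $3\eta$ in place of $\eta$. We use the compactness of $\cK_\ell$, the bound \eqref{tight}, and the count of exits made in the proof of Proposition \ref{p:ub}. They provide a finite $K$ such that the mass of $\bar\mu$ outside $K$ plus the mass of $\bar Q$ outside $K\times K$ is at most $\eta$. This holds on $\cK_\ell$, and it holds for $\Gamma_T$ off an event of probability at most $e^{-\ell T+o(T)}$.

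Put $\lambda:=(\ell+2)/\eta$. Choose continuous $f'$ and $g'$, bounded by $1$ and vanishing outside $K$ and $K\times K$ respectively, such that, with $F:=\lambda|g-g'|\one_{K\times K}$,
\[
\sum_{y\in K}m\bigl(|f-f'|(y,\cdot)\bigr)\le\frac\eta2,\qquad\sum_{y\in K}m\bigl(r^F(y;\cdot)-r(y;\cdot)\bigr)\le1.
\]
On $\cK_\ell$ we have $\mu(|f-f'|\one_K)\le\eta$, and $Q(F)\le\ell+1$ by \eqref{entropy}. By periodicity, for large $T$ every path satisfies $\mu^{(T)}(|f-f'|\one_K)\le\eta$ and $\mu^{(T)}(r^F-r)\le2$. Then \eqref{mart} gives $\bbP_x^\w(Q^{(T)}(F)>\ell+2)\le e^{-\ell T}$. So $Y':=\mu(f')+Q(g')$ has the required properties.
\end{proof}

By the lemma, the restriction of any test vector to $\cK_\ell$ is a uniform limit of weakly continuous functions. The two topologies therefore agree on $\cK_\ell$, which is thus $\tau$-compact.

For the upper bound we may assume that $\inf_{\operatorname{cl}_\tau\cB}I_x>0$. Take $\ell>0$ smaller than this infimum. For each $\gamma\in\cK_\ell$ there are a test vector $Y_\gamma$ and $\e_\gamma>0$ such that $\{|Y_\gamma-Y_\gamma(\gamma)|<2\e_\gamma\}$ does not meet $\cB$. Finitely many of the sets $\{|Y_\gamma-Y_\gamma(\gamma)|<\e_\gamma\}$ cover $\cK_\ell$. Stacking the corresponding vectors, we get a test vector $Y$ and $\eta>0$ such that $\operatorname{dist}(Y(\cB),Y(\cK_\ell))\ge3\eta$.

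Let $Y'$ be given by Lemma \ref{l:approx}. If $\Gamma_T\in\cB$, then either $|Y(\Gamma_T)-Y'(\Gamma_T)|>\eta$, or $\Gamma_T$ belongs to
\[
\cC:=\bigl\{\gamma:\operatorname{dist}\bigl(Y'(\gamma),Y'(\cK_\ell)\bigr)\ge\eta\bigr\}.
\]
The set $\cC$ is weakly closed and disjoint from $\cK_\ell$. By Lemma \ref{l:approx} and Corollary \ref{c:full}, both events have probability at most $e^{-\ell T+o(T)}$. Letting $\ell$ increase to $\inf_{\operatorname{cl}_\tau\cB}I_x$ completes the proof. \qed

\end{document}
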